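\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\cP}{\mathcal P}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\cI}{\mathcal I}

\title[The third moment of the logarithm of zeta: a short proof]{A short proof of the third moment formula for the logarithm of zeta}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Fazzari and Gerspach evaluated the third moments of the real and imaginary parts of $\log\zeta(\frac12+it)$, assuming the Riemann Hypothesis and conjectures on the pair, triple and twisted pair correlations of the zeros. We give a short proof of their theorem, with the same error term, which treats both parts at once. We represent each zero by a kernel whose Fourier transform is supported on a half-line away from the origin. Most terms of the original argument then either do not arise or integrate to exactly zero. The pair correlation conjecture is not used, and the other two conjectures are needed only at positive frequencies.
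\end{abstract}

\maketitle

\section{Introduction}

Keating and Snaith \cite{KS} modelled the Riemann zeta function on the critical line by the characteristic polynomial of a random unitary matrix. Their model predicts the moments of $\log\zeta(\frac12+it)$ beyond the Gaussian main terms given by Selberg's central limit theorem \cite{Selberg}. For the second moment, the prediction is known under the Riemann Hypothesis (RH) and Montgomery's pair correlation conjecture \cite{Montgomery}. This is due to Goldston \cite{Goldston} for the imaginary part, and to Lugar, Milinovich and Quesada-Herrera \cite{LMQ} for the real part.

The third moment distinguishes the two parts. It was evaluated conditionally by Fazzari and Gerspach \cite[Theorem 1.1]{FG}, in terms of the constants
\[
c_P:=\frac34\sum_p\sum_{k,\ell\ge1}\frac{1}{k\ell(k+\ell)p^{k+\ell}},
\qquad c_Z:=-\frac{\pi^2}{4}.
\]
Our purpose is to give a simpler proof of their theorem, in the following form.

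\begin{theorem}\label{Main}
Assume RH and Conjectures \ref{TCC} and \ref{TPCC}. Uniformly for complex $\eta$ with $|\eta|=1$, we have
\[
\frac1T\int_T^{2T}\Big(\Re\big(\eta\log\zeta(\tfrac12+it)\big)\Big)^3dt
=(c_P+c_Z)\,\Re\eta+O\Big(\frac1{\log T}\Big).
\]
In particular, taking $\eta=1$ and $\eta=-i$, the third moment of $\Re\log\zeta(\frac12+it)$ is $c_P+c_Z+O(1/\log T)$ and that of $\Im\log\zeta(\frac12+it)$ is $O(1/\log T)$.
\end{theorem}

To state the hypotheses, we write $e(y)=e^{2\pi iy}$, $y_+=\max\{y,0\}$ and $\hat r(a)=\int r(u)e(-a\cdot u)\,du$. Test functions may be complex-valued. The letters $\gamma,\gamma',\gamma''$ denote ordinates of nontrivial zeros, counted with multiplicity. We put
\[
\tilde t:=\frac{t\log T}{2\pi},\qquad \lambda_n:=\frac{\log n}{\log T},
\qquad\text{so that}\quad n^{it}=e(\lambda_n\tilde t\,).
\]
The first hypothesis goes back to Hejhal \cite{Hejhal}. For $a,b>0$ let
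\[
H(a,b):=\big(\min\{a,1\}+\min\{b,1\}-1\big)_+ .
\]

\begin{conjecture}[Triple correlation at positive frequencies]\label{TCC}
Let $r\in L^1(\R^2)$ be continuous. Suppose that $\hat r$ is Lipschitz and integrable, and that $\hat r(a,b)=0$ unless $a,b>0$. Then
\[
\frac{2\pi}{T\log T}\sum_{T\le\gamma,\gamma',\gamma''\le2T}r(\tilde\gamma-\tilde\gamma',\tilde\gamma-\tilde\gamma'')
=\int_0^\infty\!\!\int_0^\infty\hat r(a,b)H(a,b)\,da\,db+O_r\Big(\frac1{\log T}\Big).
\]
\end{conjecture}

The second hypothesis is due to Fazzari and Gerspach. Let $\mathfrak C_+$ be the space of continuous $r\in L^1(\R)$ for which $\hat r$ is Lipschitz and integrable, vanishes on $(-\infty,0]$, and satisfies $\hat r'(b)\ll|b|^{-3}$ almost everywhere. For a prime power $n$ and $b>0$ let
\[
m_n(b):=\min\Big\{1,\frac{\log T}{\Lambda(n)}(b-1+\lambda_n)_+\Big\},
\qquad \mathcal E_n:=\frac{1+\log n-\Lambda(n)}{\log T}.
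\]

\begin{conjecture}[Twisted pair correlation at positive frequencies]\label{TPCC}
Given $\varepsilon>0$ and $r\in\mathfrak C_+$, every prime power $n\le T^{1-\varepsilon}$ satisfies
\[
\frac{2\pi}{T}\sum_{T\le\gamma,\gamma'\le2T}n^{i\gamma}r(\tilde\gamma-\tilde\gamma')
=-\frac{\Lambda(n)}{\sqrt n}\bigg(\int_0^\infty\hat r(b)m_n(b)\,db+O_{r,\varepsilon}(\mathcal E_n)\bigg).
\]
\end{conjecture}

These are special cases of \cite[Conjectures 1.3 and 1.5]{FG}, which place no condition on the support of $\hat r$. Indeed, the first of those conjectures integrates $\hat r$ against a measure carried by the lines $a=0$, $b=0$, $a+b=0$, plus the density
\[
(2-|a|-|b|-|a+b|)_++\min\{|a|,1\}+\min\{|b|,1\}+\min\{|a+b|,1\}-2,
\]
and this density equals $H$ when $a,b>0$. The second integrates $\frac12(\hat r(b)+\hat r(-b-\lambda_n))$ against a point mass at $0$, plus an extension of $m_n$ which is invariant under $b\mapsto-b-\lambda_n$. For $r\in\mathfrak C_+$ the point mass contributes nothing and the rest is $\int_0^\infty\hat r\,m_n$. Thus Theorem \ref{Main} contains \cite[Theorem 1.1]{FG}, which assumes the pair correlation conjecture as well. We keep RH as a hypothesis and make no use of its recently announced proofs.

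As far as we know, the proof in \cite{FG} is the only earlier one. The sequel \cite{FG2} evaluates twisted correlations of all orders, with a view to higher moments, but under support restrictions that exclude the test functions needed here. We keep the general plan of \cite{FG}, which descends from \cite{Goldston}: split $\log\zeta$ into a sum over primes and a sum over zeros, and expand the cube. From \cite{FG} we also take the diagonal computation of $c_P$, and the observation that the two correlation terms partly cancel because
\begin{equation}\label{mH}
\lambda_p\,m_p(b)=H(\lambda_p,b)\qquad(p\le T\text{ prime},\ b>0).
\end{equation}
(Both sides equal $\min\{\lambda_p,(b-1+\lambda_p)_+\}$.)

The simplification comes from two changes. The first is the splitting itself. In \cite{FG} the real and imaginary parts have separate explicit formulae, taken from \cite{LMQ} and \cite{Goldston}. The kernel for the real part has nonzero mean, and its formula carries a compensating term from the density of the zeros. The cube therefore has ten pieces, several of which must be evaluated only to cancel later. We use Selberg's classical formula for $\zeta'/\zeta$ instead. Smooth versions of this formula underlie the work of Bombieri and Hejhal \cite{BH} and the hybrid product of Gonek, Hughes and Keating \cite{GHK}; the latter is the splitting proposed in \cite{FG2} for higher cumulants. What we exploit is that the resulting complex kernel has only positive frequencies, bounded away from $0$. There is then no density term, no contribution from point masses, and no need for pair correlation.

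The second change is to apply the formula with two different lengths. This makes the term with two prime powers and one zero vanish identically, whereas \cite{FG} estimates it by the Landau--Gonek formula. Three integrals remain, and they serve for both the real and the imaginary part. Apart from the hypotheses and Selberg's formula, our only arithmetic inputs are Mertens' estimate and the bound $O(\log T)$ for the number of ordinates in a unit interval at height $T$.

Section \ref{SecPrelim} reduces the third moment to these three integrals. They are evaluated in Sections \ref{SecP}--\ref{SecZ}, and Theorem \ref{Main} is deduced at the end of Section \ref{SecZ}.

\section{Preliminary estimates}\label{SecPrelim}

Throughout, $T$ is large, $I=[T,2T]$ and $|\eta|=1$. The parameter $\beta$ takes only the values $\frac1{20}$ and $\frac15$.

\subsection{The kernel}

Selberg's weight is $w_\beta(a):=\min\{1,(2-a/\beta)_+\}$. It equals $1$ for $a\le\beta$ and $0$ for $a\ge2\beta$. Set
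\[
\phi_\beta(z):=\frac{e^{-\beta z}-e^{-2\beta z}}{\beta z^2},
\qquad K_\beta(u):=\int_0^\infty\phi_\beta(y-2\pi iu)\,dy\quad(u\in\R,\ u\ne0).
\]

\begin{lemma}\label{Kernel}
We have
\begin{equation}\label{Kbound}
|K_\beta(u)|\le\int_0^\infty|\phi_\beta(y-2\pi iu)|\,dy\ll\min\{|u|^{-1/5},u^{-2}\},
\end{equation}
so that $K_\beta\in L^1\cap L^4$. Moreover, $\hat K_\beta(a)=0$ for $a\le\beta$, and
\[
\hat K_\beta(a)=\frac{1-w_\beta(a)}{a}\qquad(a>0).
\]
\end{lemma}

\begin{proof}
For $z=y-2\pi iu$ with $y>0$ we have $\phi_\beta(z)\ll e^{-\beta y}\min\{|z|^{-1},|z|^{-2}\}$. Since $|z|\ge y^{4/5}|u|^{1/5}$ and $|z|\ge|u|$, this gives \eqref{Kbound}.

From $\beta(1-w_\beta(a))=(a-\beta)_+-(a-2\beta)_+$ we get $\phi_\beta(z)=\int_0^\infty(1-w_\beta(a))e^{-az}\,da$. Hence, for $\delta>0$,
\[
\int_\delta^\infty\phi_\beta(y-2\pi iu)\,dy=\int_0^\infty\frac{1-w_\beta(a)}{a}\,e^{-\delta a}e(au)\,da.
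\]
As $\delta\to0$, the left side tends to $K_\beta(u)$ for each $u\neq0$. By Plancherel's theorem, the right side tends in $L^2$ to the function with the stated Fourier transform.
\end{proof}

\subsection{Sums over primes and zeros}

For all real $t$ define
\[
\cP_\beta(t):=\sum_{n\ge2}\frac{\Lambda(n)w_\beta(\lambda_n)}{n^{1/2+it}\log n},
\qquad
\cZ_\beta(t):=-\sum_{\gamma\in I}K_\beta(\tilde\gamma-\tilde t\,),
\]
where we ignore the null set on which $t$ is an ordinate. We also write
\[
X(t):=\Re\big(\eta\log\zeta(\tfrac12+it)\big),\qquad
P_\beta:=\Re(\eta\cP_\beta),\qquad Z_\beta:=\Re(\eta\cZ_\beta).
\]

\begin{lemma}\label{Gap}
For $j=1,2,3$ and every real $\lambda\le j\beta$, we have
\[
\int_\R T^{i\lambda t}\cZ_\beta(t)^j\,dt=0.
\]
\end{lemma}

\begin{proof}
Call the integral $F_j(\lambda)$. Then $F_1(\lambda)=-\frac{2\pi}{\log T}\hat K_\beta(\lambda)\sum_{\gamma\in I}T^{i\lambda\gamma}$, which vanishes for $\lambda\le\beta$. Since $\cZ_\beta$ and $\cZ_\beta^2$ lie in $L^2$, the functions $F_2$ and $F_3$ are constant multiples of $F_1*F_1$ and $F_1*F_2$. These vanish for $\lambda\le2\beta$ and $\lambda\le3\beta$ respectively.
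\end{proof}

The next lemma relates these sums to $\log\zeta$. Its treatment of the zeros near the ends of $I$ is Montgomery's \cite{Montgomery}, combined with Minkowski's inequality to absorb the singularity of $K_\beta$.

\begin{lemma}\label{Approx}
Assume RH, and let $Y_\beta:=\mathbf 1_I\,(X-P_\beta)$. For $j=1,2,3$, we have
\[
\int_\R\big|Y_\beta(t)^j-Z_\beta(t)^j\big|\,dt\ll(\log T)^4.
\]
\end{lemma}

\begin{proof}
Let $x=T^\beta$ and
\[
\Phi(z):=\frac{x^{-z}-x^{-2z}}{z^2\log x}=\phi_\beta(z\log T)\log T.
\]
Selberg's formula \cite[Theorem 14.20]{Titchmarsh} states that, if $s$ is neither a zero nor the pole of $\zeta$, then
\[
-\frac{\zeta'}{\zeta}(s)=\sum_{n\ge2}\frac{\Lambda(n)w_\beta(\lambda_n)}{n^s}-\sum_\rho\Phi(s-\rho)+\Phi(s-1)-\sum_{k\ge1}\Phi(s+2k),
\]
where $\rho$ runs over the nontrivial zeros. Take $s=\sigma+it$ with $t\in I$, and integrate over $\sigma\ge\frac12$. The left side gives $\log\zeta(\frac12+it)$, with its usual branch. The sum over $\rho=\frac12+i\gamma$ may be integrated termwise by \eqref{Kbound}, and the last two terms give $O(x/T^2)$. Therefore
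\begin{equation}\label{Explicit}
\log\zeta(\tfrac12+it)=\cP_\beta(t)-\sum_\gamma K_\beta(\tilde\gamma-\tilde t\,)+O(1/T)\qquad(t\in I).
\end{equation}

Partition $\R$ into intervals $J$ of length between $1$ and $2$, with $T$ and $2T$ among the endpoints. Let $\|\cdot\|_J$ be the norm of $L^3(J,dt)$. By \eqref{Kbound},
\[
\|K_\beta(\tilde\gamma-\tilde t\,)\|_J\ll\int_J\frac{dt}{1+(t-\gamma)^2}.
\]
Each interval $[y,y+1]$ contains $O(\log(|y|+2))$ ordinates \cite[Theorem 9.2]{Titchmarsh}. So \eqref{Explicit} and Minkowski's inequality give $\|Y_\beta\|_J+\|Z_\beta\|_J\ll\log T$ for every $J$. With $d(y)$ denoting the distance from $y$ to $\{T,2T\}$, they also give
\begin{align*}
\sum_J\|Y_\beta-Z_\beta\|_J
&\ll1+\int_I\sum_{\gamma\notin I}\frac{dt}{1+(t-\gamma)^2}+\sum_{\gamma\in I}\int_{\R\setminus I}\frac{dt}{1+(t-\gamma)^2}\\
&\ll1+\int_I\frac{\log T}{1+d(t)}\,dt+\sum_{\gamma\in I}\frac1{1+d(\gamma)}\ll(\log T)^2.
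\end{align*}
By H\"older's inequality, $\int_J|Y_\beta^j-Z_\beta^j|\ll\|Y_\beta-Z_\beta\|_J(\log T)^{j-1}$. Summing over $J$ finishes the proof.
\end{proof}

\subsection{Reduction of the third moment to three integrals}

From now on, an omitted subscript means $\beta=\frac1{20}$. Put $Q:=3P_{1/5}-2P$ and
\[
\cI_1:=\frac1T\int_IP^2Q\,dt,\qquad
\cI_2:=\frac1T\int_\R\overline{\cP}\,|\cZ|^2\,dt,\qquad
\cI_3:=\frac1T\int_\R\overline{\cZ}\,|\cZ|^2\,dt.
\]

\begin{proposition}\label{Reduction}
Assume RH. Then
\[
\frac1T\int_IX^3\,dt=\cI_1+\frac34\Re\big(\bar\eta\,(2\cI_2+\cI_3)\big)+O(T^{-1/2}).
\]
\end{proposition}

\begin{proof}
On $I$ we have $X=P+Y$ and $Y=P_{1/5}-P+Y_{1/5}$. Hence, on the whole line,
\[
\mathbf 1_IX^3=\mathbf 1_IP^2Q+3P^2Y_{1/5}+3PY^2+Y^3.
\]
Since $|P|\le\sum_{n\le T^{1/10}}n^{-1/2}\ll T^{1/20}$, Lemma \ref{Approx} yields
\[
\frac1T\int_IX^3\,dt=\cI_1+\frac1T\int_\R\big(3P^2Z_{1/5}+3PZ^2+Z^3\big)\,dt+O(T^{-1/2}).
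\]
The real function $P$ is a finite linear combination of the $T^{i\lambda t}$ with $|\lambda|\le\frac1{10}$, and $P^2$ is one with $|\lambda|\le\frac15$. The three cases of Lemma \ref{Gap} therefore show that
\[
\int_\R P^2\cZ_{1/5}\,dt=\int_\R P\cZ^2\,dt=\int_\R\cZ^3\,dt=0.
\]
It remains to insert the identities
\[
Z^2=\tfrac12|\cZ|^2+\tfrac12\Re(\eta^2\cZ^2),\qquad
Z^3=\tfrac34Z|\cZ|^2+\tfrac14\Re(\eta^3\cZ^3),
\]
and to write $P=\Re(\bar\eta\overline{\cP})$ and $Z=\Re(\bar\eta\overline{\cZ})$ in the two surviving terms.
\end{proof}

\section{The contribution from prime powers alone}\label{SecP}

\begin{proposition}\label{PropP}
We have $\cI_1=c_P\,\Re\eta+O(T^{-1/40})$.
\end{proposition}

\begin{proof}
Let $c_n=\Lambda(n)/(\sqrt n\log n)\le n^{-1/2}$. Both $P$ and $Q$ are weighted sums of the terms $\frac12c_n(\eta n^{-it}+\bar\eta n^{it})$ with $n\ge2$. The weights are bounded and equal $1$ for $n\le T^{1/20}$. They vanish for $n>T^{1/10}$ in $P$, and for $n>T^{2/5}$ in $Q$.

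Each term in the expansion of $P^2Q$ is a bounded multiple of $c_{n_1}c_{n_2}c_{n_3}(A/B)^{it}$, where $A,B$ are positive integers with $AB=n_1n_2n_3$. If $A\ne B$ then $|\log(A/B)|\ge1/(AB)$, so these terms contribute
\[
\ll\frac1T\sum_{n_1,n_2\le T^{1/10}}\ \sum_{n_3\le T^{2/5}}\sqrt{n_1n_2n_3}\ll T^{-1/10}.
\]
If $A=B$, then one $n_i$ is the product of the other two. The three prime powers are thus $p^k,p^\ell,p^{k+\ell}$, and
\[
c_{n_1}c_{n_2}c_{n_3}=\frac1{k\ell(k+\ell)p^{k+\ell}}.
\]
There are three positions for $p^{k+\ell}$, and for each of them the two admissible choices of signs give the factor $(\eta+\bar\eta)/8$. With all weights replaced by $1$, these terms add up to $c_P\Re\eta$. The replacement only affects $p^{k+\ell}>T^{1/20}$, and so it costs
\[
\ll\sum_{m\ge2}\ \sum_{p^m>T^{1/20}}p^{-m}\ll T^{-1/40}.\qedhere
\]
\end{proof}

\section{The contribution from a prime power and a pair of zeros}\label{SecPZ}

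As in \cite{FG}, the test function in this section varies with $n$ and $T$. We first check that the required uniformity is automatic. For $r\in\mathfrak C_+$ let
\[
\|r\|:=\|r\|_{L^1}+\big\|(1+|b|)^3\,\hat r'(b)\big\|_{L^\infty}.
\]

\begin{lemma}\label{Uniform}
If Conjecture \ref{TPCC} holds, then it holds with the error term $O_\varepsilon(\|r\|\,\mathcal E_n)$.
\end{lemma}

\begin{proof}
As $\hat r$ vanishes at infinity, we have $|\hat r(b)|\le\|r\|(1+|b|)^{-2}$, and hence $\|r\|_{L^\infty}\le\|\hat r\|_{L^1}\ll\|r\|$. It follows that $\mathfrak C_+$ is a Banach space, and that for fixed $n$ and $T$ the error term divided by $\mathcal E_n$ is a bounded linear functional of $r$. Along any sequence of admissible pairs $(n,T)$ with $T\to\infty$, the conjecture says that these functionals are pointwise bounded. By the Banach--Steinhaus theorem their norms are bounded along every such sequence, which is the assertion.
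\end{proof}

Define
\[
W(a):=\int_0^\infty\frac{H(a,b)}{ab(a+b)}\,db,\qquad C:=\int_0^\infty w(a)W(a)\,da.
\]
The value of $C$ will not be needed. For $0<a\le\frac1{10}$, substituting $b=1-a+ay$ in the range $1-a\le b\le1$ gives
\[
W(a)=\int_0^1\frac{ay\,dy}{(1-a+ay)(1+ay)}+\int_1^\infty\frac{db}{b(a+b)}.
\]
Thus $wW$ extends to a Lipschitz function on $[0,\infty)$, which vanishes beyond $\frac1{10}$.

\begin{proposition}\label{PropPZ}
Assume Conjecture \ref{TPCC}. Then $\cI_2=-C+O(1/\log T)$.
\end{proposition}

\begin{proof}
Let $n\le T^{1/10}$ be a prime power and $\lambda=\lambda_n$. Expanding $|\cZ|^2$ and substituting $y=\tilde\gamma-\tilde t$, we find
\[
\frac1T\int_\R n^{it}|\cZ(t)|^2\,dt=\frac{2\pi}{T\log T}\sum_{\gamma,\gamma'\in I}n^{i\gamma}r_\lambda(\tilde\gamma-\tilde\gamma'),
\]
where
\[
r_\lambda(u):=\int_\R e(-\lambda y)K(y)\overline{K(y-u)}\,dy,
\qquad \hat r_\lambda(b)=\hat K(b)\hat K(b+\lambda).
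\]
By Lemma \ref{Kernel}, $K\in L^1\cap L^2$, and $\hat K$ is Lipschitz with $\hat K(b)\ll(1+|b|)^{-1}$ and $\hat K'(b)\ll(1+|b|)^{-2}$. So $r_\lambda\in\mathfrak C_+$ and $\|r_\lambda\|\ll1$, uniformly in $\lambda$. If $m_n(b)\neq0$, then $b\ge\frac9{10}$ and $\hat r_\lambda(b)=1/(b(b+\lambda))$. Lemma \ref{Uniform} now gives
\[
\frac1T\int_\R n^{it}|\cZ(t)|^2\,dt
=-\frac{\Lambda(n)}{\sqrt n\log T}\bigg(\int_0^\infty\frac{m_n(b)}{b(b+\lambda)}\,db+O(\mathcal E_n)\bigg).
\]
The bracket is always $O(1)$, and by \eqref{mH} it is $W(\lambda)+O(1/\log T)$ when $n$ is prime.

Multiply by $\Lambda(n)w(\lambda_n)/(\sqrt n\log n)$ and sum over $n$. The higher prime powers contribute $O(1/\log T)$, because $\sum_p\sum_{k\ge2}p^{-k}\log p$ converges. Hence
\[
\cI_2=-\sum_{p\le T^{1/10}}\frac{\log p}{p\log T}\bigg(w(\lambda_p)W(\lambda_p)+O\Big(\frac1{\log T}\Big)\bigg)+O\Big(\frac1{\log T}\Big).
\]
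Mertens' estimate says that $\sum_{p\le T^a}\frac{\log p}{p\log T}=a+O(1/\log T)$ uniformly for $a\ge0$. Since $wW$ is Lipschitz, partial summation completes the proof.
\end{proof}

\section{The contribution from triples of zeros}\label{SecZ}

\begin{proposition}\label{PropZ}
Assume Conjecture \ref{TCC}. Then $\cI_3=2C-\frac{\pi^2}{3}+O(1/\log T)$.
\end{proposition}

\begin{proof}
Expanding $\cZ\overline{\cZ}{}^2$ and substituting $y=\tilde\gamma-\tilde t$ as before, we have
\[
\cI_3=-\frac{2\pi}{T\log T}\sum_{\gamma,\gamma',\gamma''\in I}r(\tilde\gamma-\tilde\gamma',\tilde\gamma-\tilde\gamma''),
\]
where
\[
r(u,v):=\int_\R K(y)\overline{K(y-u)K(y-v)}\,dy,
\qquad\hat r(a,b)=\hat K(a)\hat K(b)\hat K(a+b).
\]
The function $r$ does not depend on $T$. It is integrable and continuous because $K\in L^1\cap L^3$. Its transform is Lipschitz, vanishes unless $a,b>0$, and is integrable by Young's inequality, since $\hat K\in L^{3/2}$. So Conjecture \ref{TCC} applies.

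If $H(a,b)\ne0$, then $a+b>1$. In that case $w(a+b)=0$ and $w(a)w(b)=0$, so
\[
\hat r(a,b)=\frac{1-w(a)-w(b)}{ab(a+b)}.
\]
As $H$ is symmetric, we obtain
\[
\cI_3=2C-\int_0^\infty\!\!\int_0^\infty\frac{H(a,b)}{ab(a+b)}\,da\,db+O\Big(\frac1{\log T}\Big).
\]
Put $a=su$ and $b=s(1-u)$, with $s>1$ and $0<u<1$. Because $\int_1^\infty\min\{su,1\}s^{-2}\,ds=u-u\log u$, the double integral equals
\begin{align*}
&\int_0^1\!\int_1^\infty\frac{\min\{su,1\}+\min\{s(1-u),1\}-1}{s^2}\,ds\,\frac{du}{u(1-u)}\\
&\qquad=\int_0^1\frac{-u\log u-(1-u)\log(1-u)}{u(1-u)}\,du
=2\int_0^1\frac{-\log u}{1-u}\,du=\frac{\pi^2}{3}.\qedhere
\end{align*}
\end{proof}

\begin{proof}[Proof of Theorem \ref{Main}]
By Propositions \ref{PropPZ} and \ref{PropZ},
\[
\frac34(2\cI_2+\cI_3)=-\frac{\pi^2}{4}+O\Big(\frac1{\log T}\Big)=c_Z+O\Big(\frac1{\log T}\Big).
\]
Inserting this and Proposition \ref{PropP} into Proposition \ref{Reduction} proves the theorem.
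\end{proof}

\end{document}
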